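\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\lt}{\langle t\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title{Quantifying Weak Chaos: Intermittent maps and their stable clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a map has a weakly repelling fixed point and an infinite invariant measure, its finite time Lyapunov exponents fluctuate strongly even along very long trajectories. Known limit theorems describe their distribution. This paper describes their whole time course. For analytic intermittent maps with any tail index $0<\alpha\le1$, we couple the trajectory to a stable L\'evy process. Almost surely, the exponent over $N$ iterations equals $\sigma_N/N$ up to an error $O((\log N)^{A}/N)$, where $\sigma_N$ is the time at which the process first exceeds $N$. For $\alpha\le1/2$ and for $\alpha=1$, we show that only the power $A$ can be improved. The constants of the process are found in closed form for Machete's paradoxical map.
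\end{abstract}

\section{Introduction}
A Lyapunov exponent is always estimated from a finite trajectory, so one needs to know how the estimate depends on the length $N$ of that trajectory. Machete~\cite{mac} illustrated the difficulty with a ``paradoxical'' map of the interval. His computed distributions of finite time exponents retained a visible width at $N=2^{25}$, and individual trajectories did not settle. The evidence was numerical, and it left open what law the estimates follow.

That map is one of a family of intermittent maps with an infinite invariant measure~\cite{tha}, indexed by a tail exponent $\alpha\in(0,1]$. For $\alpha<1$, the Darling--Kac theorem gives a Mittag-Leffler limit for the rescaled exponents~\cite{aar,gas,kor}. There are functional versions of that theorem~\cite{ser}, error rates for distribution functions~\cite{ter} and expansions for expectations~\cite{mel}. For $\alpha=1$, sums of return times obey a $1$-stable law~\cite{ad,hen}. Almost sure results describe leading order behaviour~\cite{bon,coa}.

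Less is known about approximating a whole trajectory by a limit process. With a Brownian limit, the error is logarithmic for independent variables with exponential moments~\cite{kmt}, and polylogarithmic for quickly mixing maps~\cite{cdkm}. With infinite means, the closest results we know concern independent variables. Fisher and Talet~\cite{fis} approximate renewal processes by the Mittag-Leffler process in logarithmic density. Berkes~\cite{ber} approximates St.~Petersburg sums with error $n^{1/2}(\log n)^{1+\epsilon}$. A square root loss also arises if one replaces the logarithm of the derivative by a multiple of the number of returns to the expanding region.

This paper obtains a polylogarithmic error for the logarithm of the derivative itself, for every $\alpha\in(0,1]$. To our knowledge, no approximation of this accuracy was available for the Lyapunov exponents of any such map. The next section fixes notation. The maps and results are in \S~\ref{sec:maps}, and a discussion follows in \S~\ref{sec:disc}. Proofs are in the appendices.

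\section{Lyapunov Exponents}
For a map $\varphi$ of the unit interval, put
\begin{equation*}
L_N(x)=\log|(\varphi^N)'(x)|,\qquad \lambda_N(x)=L_N(x)/N,
\end{equation*}
with natural logarithms. Suppose that $\varphi$ preserves an infinite conservative ergodic measure for which $\log|\varphi'|$ is integrable. Then $\lambda_N\to0$ almost everywhere~\cite{aar}. The global exponent therefore says little, and the interest lies in how $\lambda_N$ approaches zero.

We will compare $L_N$ with a first passage time. Given $0<\alpha\le1$, $H>0$ and a real $\kappa$, define
\begin{equation*}
\Theta(t)=\left\{\begin{array}{ll}\Gamma(-\alpha)t^\alpha-\kappa t,&\alpha<1,\\ t\log t-\kappa t,&\alpha=1.\end{array}\right.
\end{equation*}
Define a L\'evy process $Y$ and its first passage times by
\begin{equation}
\E e^{-tY_u}=e^{u\Theta(t)/H},\qquad \sigma_N=\inf\{u:Y_u>N\}.
\label{eq:Y}
\end{equation}
Thus $Y$ is an $\alpha$-stable process with drift, with L\'evy density $H^{-1}x^{-1-\alpha}$ on $x>0$. When $\alpha<1$ and $\kappa=0$, $\sigma$ is a multiple of the Mittag-Leffler process.

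\section{The Maps}
\label{sec:maps}
We first treat a general family and then specialise to the paradoxical map.

\subsection{Intermittent Maps}
Let $\varphi$ have two branches, on $[0,x_*]$ and $[x_*,1]$, each a diffeomorphism onto $[0,1]$. Away from the origin, the branches are assumed real analytic with $|\varphi'|>1$, end points included. Near the origin we assume
\begin{equation}
\varphi(x)=x\,\Xi(x^{1/\alpha}),\qquad \Xi(0)=1,\quad\Xi'(0)>0,
\label{eq:class}
\end{equation}
where $\Xi$ is analytic at $0$ and $0<\alpha\le1$. Examples are $x+x^{1+1/\alpha}$ mod $1$ and the map with branches $x(1+(2x)^{1/\alpha})$ and $2x-1$.

\subsubsection{Invariant Densities}
Let $\psi_L$ and $\psi_R$ be the inverse branches, and put $\psi_n=\psi_L^{n-1}\circ\psi_R$. Set $\tau=n$ on $\psi_n((0,1))$, and let $F=\varphi^\tau$ and $r=\log|F'|$. The map $F$ is uniformly expanding and has a positive invariant density $h$~\cite{tha}. We scale $h$ so that
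\begin{equation*}
\mu_n:=\int_{\{\tau=n\}}h\,\ud x\sim n^{-1-\alpha}.
\end{equation*}
With $\zeta$ denoting Riemann's function, the constants in~(\ref{eq:Y}) are then taken to be
\begin{equation}
H=\int_0^1rh\,\ud x,\qquad
\kappa=\left\{\begin{array}{ll}0,&\alpha\le1/2,\\ \zeta(\alpha)+\sum_n(n\mu_n-n^{-\alpha}),&1/2<\alpha<1,\\ 1+\sum_n(n\mu_n-n^{-1}),&\alpha=1.\end{array}\right.
\label{eq:const}
\end{equation}

\subsubsection{Finite Time Lyapunov Exponents}
The main result follows. It is proved in appendix~\ref{app:A}.
\begin{proposition}
Let $\varphi$ be as above and let $x$ be uniformly distributed on $[0,1]$. On an extension of the probability space there is a process $Y$ with the law given by~(\ref{eq:Y}) and~(\ref{eq:const}) such that, almost surely,
\begin{equation*}
\lambda_N(x)=\frac{\sigma_N}{N}+O\left(\frac{(\log N)^{44/\alpha}}{N}\right).
\end{equation*}
\end{proposition}
For $\alpha\le1/2$, the quantity $L_N$, whose typical size is $N^\alpha$, is thus a Mittag-Leffler process up to a power of $\log N$. For $\alpha=1/2$ that process is the running maximum of a Brownian motion. The next proposition, proved in appendix~\ref{app:B}, shows that a logarithm is needed.
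\begin{proposition}
Suppose that $\alpha=1$ or $\kappa\le0$; this includes all $\alpha\le1/2$. For every coupling of $x$ and $Y$, almost surely
\begin{equation*}
\limsup_{N\to\infty}\frac{N}{\log N}\left|\lambda_N(x)-\frac{\sigma_N}N\right|>0.
\end{equation*}
\end{proposition}

\subsection{Paradoxical Map}
The map studied in~\cite{mac} is
\begin{equation}
\varphi(x)=\left\{\begin{array}{ll}x/(1-x),&x<1/2,\\ 2(1-x),&x>1/2.\end{array}\right.
\label{eq:par}
\end{equation}
It belongs to our family, with $\alpha=1$. Let $\gamma_E$ be Euler's constant, and let $Z$ have the Landau law, $\E e^{-tZ}=e^{t\log t}$. The following is also proved in appendix~\ref{app:B}.
\begin{proposition}
For the map~(\ref{eq:par}), Proposition~1 holds with
\begin{equation*}
H=\frac{\pi^2}6+\Li\!\left(\frac14\right)+\log2\,\log\frac43\approx2.112,\qquad\kappa=\log2-\gamma_E.
\end{equation*}
Consequently, if $Z_N$ is defined by
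\begin{equation*}
\lambda_N=\frac{H}{\log N-\log\log N+\kappa+Z_N},
\end{equation*}
then $Z_N\to Z$ in distribution, and $\liminf(Z_N+\log\log\log N)=-1$ almost surely.
\end{proposition}
The last two statements need much less than the full accuracy of Proposition~1. We include them because they bear on the computations in~\cite{mac}. The distribution of $\lambda_N$ does tend to a point mass at zero. However, it is centred near $H/\log N$ and its width is of order $(\log N)^{-2}$. Passing from $N=2^{24}$ to $N=2^{25}$ reduces the latter scale by only eight per cent, so successive histograms can look as if they had stopped moving.

\section{Discussion}
\label{sec:disc}
For the maps considered here, three numbers $\alpha$, $H$ and $\kappa$ determine the joint behaviour of all the finite time exponents, up to an error $N^{-1}$ times a power of $\log N$. Apart from the logarithms, this is the size of the contribution of one iteration. Any almost sure property of $\sigma$ that survives such an error passes to the Lyapunov exponent estimates. In particular, the slow drift and persistent spread for the paradoxical map occur in exact arithmetic. The periodic orbits caused by rounding in~\cite{mac} are a separate matter, which we do not address.

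The power $44/\alpha$ has not been optimised, and the best power is unknown. Proposition~2 leaves out the case $1/2<\alpha<1$ with $\kappa>0$. The proof uses analyticity to continue a transfer operator, and we make no claim for maps of finite smoothness.

\appendix
\numberwithin{equation}{section}
\section{Proof of Proposition 1}
\label{app:A}
We first show that the times at which $L_N$ passes equally spaced levels nearly form a random walk (\S\S~\ref{s:op}--\ref{s:walk}). For $\alpha<1$, we then express both this walk and $Y$ through first passage times of auxiliary L\'evy processes, and couple those processes (\S\S~\ref{s:levy}--\ref{s:end}). The model for this step is the classical link between the zeros of a simple random walk and the maximum of another.

The coupling is built in stages, indexed by a large integer $\ell$. At stage $\ell$ we use
\begin{equation*}
K=2^\ell,\quad d=\ell^2,\quad R=\ell^{10},\quad\delta=\ell^{-11/\alpha},\quad m=\ell^{40}.
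\end{equation*}
A quantity is \emph{negligible} if it is $O(K^{-n})$ for every $n$, and $\simeq$ denotes equality up to such a quantity. The positive constants $C,c,\epsilon$ do not depend on $\ell$ and may change from line to line. We write $\lt=\log(1/|t|)$ and $s_0=\Theta/H$. Couplings with a common marginal are joined in the usual way.

\subsection{Transfer Operators}
\label{s:op}
In the coordinate $\xi=\alpha/(\Xi'(0)x^{1/\alpha})$, the map $\psi_L$ becomes $\xi+1+O(1/\xi)$, which is holomorphic near infinity. We use the classical description of such germs~\cite{vor}. Consider the sectors $|\arg\xi-k\pi|<7\pi/8$, $|\xi|$ large, on the Riemann surface of the logarithm. On each of them a Fatou coordinate $\xi-a_0\log\xi+o(1)$ conjugates the germ to the unit translation. The transition maps between neighbouring sectors commute with this translation, so they are exponentially close to the identity.

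Inverting these coordinates and returning to $x$, we get holomorphic functions $\Psi_k$ on $|\arg z-k\pi|\le3\pi/4$, $|z|$ large, with
\begin{equation}
\Psi_k(z)=c_0z^{-\alpha}\left(1+O\left(\frac{\log|z|}{|z|}\right)\right),\qquad\Psi_{k+1}-\Psi_k=O(e^{-c|z|}).
\label{eq:fatou}
\end{equation}
Both estimates may be differentiated. For large $n$ we have $\psi_n(y)=\Psi_0(n+B(y))$, where $B$ is holomorphic near $[0,1]$ and $B'\neq0$.

It follows that $|\psi_n'|\le\vartheta<1$ and $|\psi_n''/\psi_n'|\le C$ for all $n$, on a thin complex $\epsilon$-neighbourhood of $[0,1]$. Let $\mathcal H$ be the space of bounded holomorphic functions there. For a word $w=a_1\ldots a_n$ of positive integers, put
\begin{equation*}
\psi_w=\psi_{a_1}\circ\cdots\circ\psi_{a_n},\quad\tau(w)=\sum a_i,\quad I_w=\psi_w([0,1]),\quad v_w=|\psi_w'|/|I_w|.
\end{equation*}
Here and below, $|\psi_w'|$ is extended holomorphically from $[0,1]$. The functions $\log v_w$ are uniformly bounded in $\mathcal H$ (bounded distortion). Define
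\begin{equation*}
\cL_{s,t}v=\sum_{n\ge1}e^{-nt}|\psi_n'|^{1+s}\,v\circ\psi_n,
\end{equation*}
and let $\mathcal S=\{0<|t|\le\epsilon,\ |\arg t|\le\pi/\alpha\}$, on the Riemann surface of the logarithm.

\begin{lemma}\label{l:pole}
For small $s$, the operator $\cL_{s,t}$ on $\mathcal H$ continues holomorphically to $t\in\mathcal S$. The function $s\mapsto(I-\cL_{s,t})^{-1}$ has a single pole $s(t)$ near $0$, and
\begin{equation}
s(t)=s_0(t)+O(|t|^{2\alpha}\lt^3).
\label{eq:germ}
\end{equation}
The pole is simple, with residue $v\mapsto\nu_t(v)h_t$. These objects are holomorphic in $t$ and real for $t>0$. They satisfy $\nu_t\cL_{s(t),t}=\nu_t$ and $\nu_t(\cL_{s(t),t}(rh_t))=1$. Moreover, $h_t$ and $\nu_t$ differ from $h$ and $H^{-1}\int_0^1\cdot\,\ud x$ by $O(|t|^\alpha\lt^2)$.
\end{lemma}
{\bf Proof}: For large $n$, the $n$th term of $\cL_{s,t}$ is $e^{-nt}\mathcal A_0(n)$, where $\mathcal A_k(z)$ is the operator obtained on replacing $\psi_n$ by $\Psi_k(z+B)$. Its norm is $O(|z|^{-(1+\alpha)(1-|s|)})$. For a large half-integer $a$ and $t>0$, the Abel--Plana formula gives
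\begin{equation*}
\sum_{n>a}e^{-nt}\mathcal A_0(n)=\int_a^\infty e^{-zt}\mathcal A_0(z)\,\ud z+\sum_\pm\int_a^{a+e^{\pm i\pi/3}\infty}\frac{e^{-zt}\mathcal A_0(z)}{e^{\mp2\pi iz}-1}\,\ud z.
\end{equation*}
The last two integrals are holomorphic near $t=0$. We continue the first by turning its ray so that $|\arg(zt)|\le\pi/3$. By~(\ref{eq:fatou}), each of the finitely many changes from $\mathcal A_k$ to $\mathcal A_{k\pm1}$ adds a term holomorphic near $t=0$. Thus $\cL_{s,t}$ is a function holomorphic near $t=0$ plus an integral along such a ray, and the same formula holds at $t=0$. On the ray, $|e^{-zt}-1|\le C\min(1,|zt|)$. Hence
\begin{equation}
\|\cL_{s,t}-\cL_{s,0}\|\le C|\Theta(t)|\qquad\mbox{for }|s|\le1/\lt.
\label{eq:pert}
\end{equation}

The continuations of $\mu_n-n^{-1-\alpha}$ are $O(|z|^{-1-2\alpha}\log|z|)$, by~(\ref{eq:fatou}). Apply the same argument to them, using $|e^{-zt}-1+zt|\le C\min(|zt|,|zt|^2)$ when $\alpha>1/2$. This gives
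\begin{equation*}
\sum_n(\mu_n-n^{-1-\alpha})(e^{-nt}-1+nt\,1_{\{\alpha>1/2\}})=O(|t|^{2\alpha}\lt^2).
\end{equation*}
The polylogarithm $\sum n^{-1-\alpha}(e^{-nt}-1)$ equals $\Gamma(-\alpha)t^\alpha-\zeta(\alpha)t+O(t^2)$ for $\alpha<1$, and $t\log t-t+O(t^2)$ for $\alpha=1$. So the continuation of $\sum\mu_n(e^{-nt}-1)$ is $\Theta(t)+O(|t|^{2\alpha}\lt^2)$ on $\mathcal S$.

The operator $\cL_{0,0}$ is compact on $\mathcal H$ and has the simple eigenvalue $1$, with eigenfunction $h$. Let $\chi(s,t)$ be the perturbed eigenvalue and let $M=\int h$. First order perturbation theory gives
\begin{equation*}
M(\chi(s,0)-1)=-Hs+O(s^2),\qquad M(\chi(0,t)-1)=\Theta(t)+O(|t|^{2\alpha}\lt^2).
\end{equation*}
By~(\ref{eq:pert}) and Cauchy's estimate, $\partial_s\chi(s,t)-\partial_s\chi(s,0)=O(|\Theta(t)|\lt)$ for $|s|\le1/(2\lt)$. Rouch\'e's theorem gives a unique small root $s(t)=O(|\Theta(t)|)$ of $\chi=1$, and these estimates yield~(\ref{eq:germ}). The residue is the spectral projection divided by $-\partial_s\chi$. The remaining claims follow, since $-\partial_s\cL_{s,t}v=\cL_{s,t}(rv)$.\hfill$\square$

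\subsection{A Renewal Estimate}
Fix a smooth even probability density $f_1$ supported in $[-1,1]$. Put $f(x)=Kf_1(Kx)$ and $\hat f(s)=\int e^{sx}f(x)\,\ud x$.

\begin{lemma}\label{l:ren}
Let $z$ be a word, let $y\in[0,1]$, and put $p_w=|\psi_w'(y)|\,v_z(\psi_wy)$. Uniformly in $z$, $y$, $j\in\mathbb Z$ and $u\in[m/2,2m]$, and with $s=s(t)$,
\begin{equation*}
\sum_{w:\,\tau(w)=j}p_wf(-\log p_w-u)\simeq\frac1{2\pi i}\int_{-i\delta}^{i\delta}e^{jt+us}\hat f(s)\,\nu_t(v_z^{1+s})\,h_t(y)\,\ud t.
\end{equation*}
\end{lemma}
{\bf Proof}: We first bound the resolvent on Lipschitz functions, following Dolgopyat's method~\cite{dol,bv}. Let $\cM v=h^{-1}\cL_{i\omega,i\theta}(hv)$, with $|\theta|\le\pi$. Then
\begin{equation*}
\cM^nv=\sum_{|w|=n}P_w\,|\psi_w'|^{i\omega}e^{-i\theta\tau(w)}\,v\circ\psi_w,
\end{equation*}
where the weights $P_w$ sum to one and are comparable to $|I_w|$. Bounded distortion gives
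\begin{equation}
\|\cM^nv\|_\infty\le\|v\|_\infty,\qquad\mathrm{Lip}(\cM^nv)\le C_1(1+|\omega|)\|v\|_\infty+\vartheta^n\,\mathrm{Lip}\,v.
\label{eq:LY}
\end{equation}
We use the norm $\|v\|_\omega=\max\{\|v\|_\infty,\ \mathrm{Lip}\,v/(4C_1(1+|\omega|))\}$.

\emph{Large $\omega$.} For a large digit $a$ and $a'=2a$, equation~(\ref{eq:fatou}) gives, uniformly in $w$ and $y$,
\begin{equation*}
\frac{\ud}{\ud y}\log\left|\frac{\psi_{wa}'}{\psi_{wa'}'}\right|=-\frac{(1+\alpha)B'(y)}{2a}+o(1/a).
\end{equation*}
Fix $a$ so that this is bounded away from zero. Let $\|v\|_\omega\le1$ and $n=\lceil C\log|\omega|\rceil$. For $|w|=n$, the function $v\circ\psi_w$ is within $1/|\omega|$ of a constant. The phases attached to $wa$ and $wa'$ differ by at least $\pi/2$ modulo $2\pi$ on a set of $y$ of measure at least $c$. Summing the resulting cancellations over $w$ gives $\int|\cM^{n+1}v|h\le(1-c)\int h$.

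The untwisted operator converges exponentially on Lipschitz functions, so $n$ more steps give $\|\cM^{2n+1}v\|_\infty\le1-c/2$. Together with~(\ref{eq:LY}), this yields $\|\cM^{2n+1}\|_\omega\le1-c/2$. Hence $\|(I-\cM)^{-1}\|_\omega\le C\log|\omega|$. Giving $s$ a small real part changes $\cM$ by $O(|\re s|)$ in this norm, so the bound persists for $|\re s|\le c/\log|\omega|$.

\emph{Bounded $\omega$.} By~(\ref{eq:LY}), the essential spectral radius of $\cM$ is at most $\vartheta$~\cite{hnn}. Suppose $\cM v=v\neq0$. Then $|v|$ is constant and $|\psi_n'|^{i\omega}e^{-in\theta}v\circ\psi_n=v$ for every $n$. Letting $n\to\infty$ shows that $n^{-i(1+\alpha)\omega}e^{-in\theta}$ converges, which forces $\theta=\omega=0$. By compactness, the resolvent is bounded for small $|\re s|$ outside a neighbourhood of $(0,0)$. Inside that neighbourhood it is a simple pole plus a bounded term. By uniqueness of the eigenvalue near $1$, this is the pole of Lemma~\ref{l:pole}, with the same residue on $\mathcal H$.

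\emph{Inversion.} For $t=i\theta$ we have
\begin{equation*}
\sum_we^{-t\tau(w)}p_wf(-\log p_w-u)=\frac1{2\pi i}\int_{\re s=1/m}e^{us}\hat f(s)\,[(I-\cL_{s,t})^{-1}v_z^{1+s}](y)\,\ud s.
\end{equation*}
The bracket is $O(m)$ on this line, so the part with $|\mathrm{Im}\,s|>K^2$ is negligible. By~(\ref{eq:germ}), $\re s(i\theta)\le-c|\theta|^\alpha$ for small $\theta$. If $|\theta|>\delta$, move the remaining segment to $\re s=-\ell^{-12}$, which crosses no pole. If $|\theta|\le\delta$, move it to $\re s=-\ell^{-2}$, which crosses $s(t)$. The new vertical integrals are $O(K^Ce^{-\ell^{28}/2})$, and the horizontal pieces are negligible. Fourier inversion in $\theta$ finishes the proof.\hfill$\square$

\subsection{Laws with a Prescribed Transform}
Let $0<\beta\le3/2$. Let $\cE_*(t)=\log\E e^{-tX_1}$ be the exponent of a fixed stable process $X$ with drift, whose L\'evy density is $c_*x^{-1-\beta}$ on $x>0$. We take it centred if $\beta>1$. Call $\cE=\cE_*+\Delta$ \emph{admissible} if $\Delta$ is holomorphic on $\{0<|t|\le\epsilon,\ |\arg t|\le2\pi/3\}$, is real for $t>0$, and satisfies
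\begin{equation*}
|\Delta(t)|\le C|t|^\beta(|t|^\epsilon+\ell^{-7}\lt^3).
\end{equation*}

\begin{lemma}\label{l:real}
For admissible $\cE$ there is a L\'evy process whose exponent satisfies $\tilde\cE\simeq\cE$ uniformly on $\{|t|\le1/R,\ \re t\ge0\}$. It has no Gaussian part and no negative jumps, and its L\'evy density lies between $\frac12c_*x^{-1-\beta}$ and $\frac32c_*x^{-1-\beta}$. It is centred if $\beta>1$.
\end{lemma}
We call the process constructed below the \emph{realisation} of $\cE$.

\medskip\noindent{\bf Proof}: Let $\mathcal C$ consist of the two bounding radii of the sector, oriented upwards. Put
\begin{equation}
g(x)=\frac1{2\pi i}\int_{\mathcal C}e^{xt}\Delta(t)\,\ud t.
\label{eq:g}
\end{equation}
This function is real and bounded. For $x\ge2$ it satisfies $|g(x)|\le Cx^{-1-\beta}(x^{-\epsilon}+\ell^{-7}\log^3x)$. With $J=e^{\ell^2}$ and a large constant $x_0$, we therefore have $|g|\le\frac14c_*x^{-1-\beta}$ on $[x_0,J]$. Cauchy's formula on the sector gives
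\begin{equation*}
\Delta(t)=\int_{x_0}^\infty(e^{-xt}-1)g(x)\,\ud x+\Delta_0(t)\qquad(\re t\ge0),
\end{equation*}
where $\Delta_0$ is holomorphic and bounded on a fixed disc about $0$, and $\Delta_0(0)=0$.

Choose the polynomial $P$ of degree at most $d$ for which $\int_0^Re^{-yt}P(y)\,\ud y$ and $e^t\Delta_0''(t)$ have the same Taylor coefficients up to order $d$. Its $j$th moment is at most $C^{j+1}j!$ in modulus, for $j\le d$. Let $Q_n$ be the Legendre polynomials on $[0,R]$, with $|Q_n|\le1$ and $\int Q_n^2=R/(2n+1)$. For $n\le d$, the $j$th coefficient of $Q_n$ is at most $(2d^2/R)^j/(j!)^2$ in modulus. Thus $|\int PQ_n|\le C$, and so $|P|\le Cd^2/R$.

Set $g_0(x)=P(x-1)/x^2$ on $[1,R+1]$. Then $|g_0|\le C\ell^{-1}x^{-1-\beta}$. Add $g1_{[x_0,J]}+g_0$ to the L\'evy density of $\cE_*$. Choose the added drift so that, together with $g_0$, it reproduces $\Delta_0'(0)$. For $|t|\le1/R$ the resulting exponent obeys
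\begin{equation}
\cE(t)-\tilde\cE(t)=\int_J^\infty(e^{-xt}-1)g(x)\,\ud x+t^3\cdot(\mbox{negligible}),
\label{eq:rem}
\end{equation}
which is negligible. If $\beta>1$, a further negligible drift centres the process.\hfill$\square$

\medskip
Now take $\cE_*=s_0$, and let $E=e^{u\cE}$ with $\cE$ admissible and $m/2\le u\le m$. Say that a law on $\mathbb R$ \emph{represents} $E$ if
\begin{equation*}
\E e^{-i\theta\xi}-E(i\theta)1_{\{|\theta|\le\delta\}}
\end{equation*}
is negligible, both uniformly and in $L^1(\mathbb R)$. For a law on $\mathbb Z$, replace $\mathbb R$ by $[-\pi,\pi]$. We need three facts.

(a) \emph{$E$ is represented on $\mathbb R$, and also on the positive integers.} Since $\re\tilde\cE(i\theta)\le-c|\theta|^\alpha$, the realisation at time $u$ represents $E$. Its density $q$ has an integrable derivative, because it has a stable convolution factor. By Poisson summation, the weights $q(j)$, $j\in\mathbb Z$, have total mass $\simeq1$ and the required transform. Inversion along $\re t=\delta$ bounds $q(x)$ by a negligible multiple of $e^{\delta x}$. So we may discard $j\le0$ and normalise.

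(b) \emph{For $x\ge2/\delta$, a representing law has $\Prob(|\xi|>x)\le Cmx^{-\alpha}\log^3x$, up to a negligible term.} This follows from the truncation inequality for characteristic functions.

(c) \emph{Two laws on the same group that represent $E$ are negligibly close in total variation.} Their densities differ negligibly at every point. Sum or integrate over $|x|\le K^n$, use (b) outside this range, and recall that $n$ is arbitrary.

\subsection{Reduction to a Random Walk}
\label{s:walk}
The \emph{digits} of $x$ are $a_i=\tau(F^{i-1}x)$.

\begin{lemma}\label{l:walk}
Let $x$ have density $v_w$ for some word $w$, possibly empty. There is a function $s_1$, holomorphic on $\mathcal S$ and real for $t>0$, with $s_1=s_0+O(|t|^{2\alpha}\lt^3)$, for which the following holds. One can construct integers $N_k$ and a random walk $W_k$, whose step law on $\mathbb R$ represents $e^{ms_1}$, such that with probability $1-O(\ell^{-2})$,
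\begin{equation*}
0=N_0\le\cdots\le N_K,\qquad|L_{N_k}-km|\le2m,\qquad|N_k-W_k|\le C\ell^{43/\alpha}\qquad(k\le K).
\end{equation*}
Here $N_K$ is the sum of the digits up to a randomised stopping time. The construction uses only those digits and independent randomness.
\end{lemma}
{\bf Proof}: For a word $z$ of length $d$, put $y_z=\psi_z(1/2)$ and $l_z=-\log|I_z|$. Call $z$ \emph{good} if $l_z\le\ell^3$. Since $\sum_z|I_z|^{1-\alpha/4}\le C^d$, we have
\begin{equation}
\sum_{z\ \mathrm{bad}}(1+l_z)|I_z|^{1-\alpha/8}\simeq0.
\label{eq:bad}
\end{equation}
Put $\tilde r_n=\sum_{i=1}^nr(y_{a_i\ldots a_{i+d-1}})$. Its increments are at least $c$, and it differs from $\log|(F^n)'(x)|$ by $O(n\vartheta^d)$.

Let $u_0=0$, and let the variables $u_k-u_{k-1}-m$ be independent with density $f$. Define $n_k$ by $\tilde r_{n_k}\le u_k<\tilde r_{n_k+1}$, and put
\begin{equation*}
T_k=a_1+\cdots+a_{n_k},\quad z_k=a_{n_k+1}\ldots a_{n_k+d},\quad b_k=u_k-\tilde r_{n_k},\quad A_k=(z_k,b_k).
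\end{equation*}
Then $n_k+d$ is a stopping time and $0\le b_k<r(y_{z_k})\le l_{z_k}+C$. Outside an event of negligible probability, all the $z_k$ with $k\le K$ are good, and then $L_{T_k}=km+O(\ell^3)$.

\emph{One transition.} Condition on $u_1,\ldots,u_k$ and the first $n_k+d$ digits, and suppose that $A_k=A=(z,b)$ is good. Then $F^{n_k}x$ is uniform on $I_z$, up to a factor $1+O(\vartheta^d)$. The digits from $n_k+1$ to $n_{k+1}+d$ form a word $zwz'$ of length at most $Cm$.

Take $p_w$ as in Lemma~\ref{l:ren}, with $y=y_{z'}$. The probability that the digits begin with $zwz'$ is $|I_{z'}|p_w(1+O(\vartheta^d))$. Along $zw$, the sum $\tilde r$ increases by $l_z-\log p_w+O(m\vartheta^d)$. Hence, with negligible $L^1$ error, the joint density of $A_{k+1}=A'=(z',b')$ and $j=T_{k+1}-T_k-\tau(z)$ is
\begin{equation*}
|I_{z'}|\sum_{\tau(w)=j}p_wf(-\log p_w-u),\qquad u=m+b-b'-l_z,
\end{equation*}
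where $z'$ is good and $0\le b'<r(y_{z'})$. By Lemma~\ref{l:ren}, up to $|I_{z'}|$ times a negligible quantity, this equals
\begin{equation}
\varpi(A')\,\frac1{2\pi i}\int_{-i\delta}^{i\delta}e^{jt}E_A^+(t)E_{A'}^-(t)\,\ud t.
\label{eq:fact}
\end{equation}
Here $\varpi(z,b)=|I_z|h(y_z)/H$ and, with $s=s(t)$,
\begin{equation*}
E_A^+=e^{(m/2+b-l_z)s}\hat f(s)\,H\nu_t(v_z^{1+s}),\qquad E_A^-=e^{(m/2-b)s}\,\frac{h_t(y_z)}{h(y_z)}.
\end{equation*}
By Lemma~\ref{l:pole}, the functions $(2/m)\log E_A^\pm$ are admissible, uniformly in good $A$. By (a), $E_A^\pm$ are represented by laws $\mathsf P_A^\pm$ on the positive integers.

For imaginary $t$ with $|t|\le\delta$, integration over good states gives
\begin{eqnarray}
\int e^{-t\tau(z)}E_A^+E_A^-\,\varpi(\ud A)&=&e^{ms}\hat f(s)\,\nu_t\Big(\sum_{z\ \mathrm{good}}e^{-t\tau(z)}|\psi_z'|^{1+s}(rh_t)(y_z)\Big)\nonumber\\
&\simeq&e^{ms}\hat f(s)\,\nu_t\big(\cL_{s,t}^d(rh_t)\big)\ =\ e^{ms}\hat f(s).
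\label{eq:id}
\end{eqnarray}
The second step uses~(\ref{eq:bad}), and the fact that $(rh_t)\circ\psi_z-(rh_t)(y_z)$ has Lipschitz norm $O((1+l_z)\vartheta^d)$. At $t=0$, equation~(\ref{eq:id}) shows that $\varpi$ has mass $\simeq1$, so we may normalise it. As in (c), it follows from~(\ref{eq:fact}) that the transition law is negligibly close in total variation to $\varpi(\ud A')\,(\mathsf P_A^+*\mathsf P_{A'}^-)(j)$.

\emph{Regrouping.} Outside an event of negligible probability, $(A_k,T_k)_{k\le K}$ can therefore be identified with the following model. The states $A_1,A_2,\ldots$ are independent with law $\varpi$. Given the states, the variables $\xi_k^\pm$ are independent with laws $\mathsf P_{A_k}^\pm$, and
\begin{equation*}
T_{k+1}-T_k=\tau(z_k)+\xi_k^++\xi_{k+1}^-.
\end{equation*}
The sums $\xi_k=\xi_k^-+\tau(z_k)+\xi_k^+$, $k\ge1$, are then independent and identically distributed. By~(\ref{eq:id}), their law represents $e^{ms}\hat f(s)$.

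Put $N_k=T_k+\tau(z_k)+\xi_k^+$ for $0<k<K$, and $N_K=T_K+\tau(z_K)$. The bounds on $L_{N_k}$ follow from $T_k\le N_k\le T_{k+1}$ and from $l_{z_K}\le\ell^3$. Also
\begin{equation*}
|N_k-(\xi_1+\cdots+\xi_k)|\le\tau(z_0)+\xi_0^++\xi_K^+.
\end{equation*}
By (b) and the bound $\Prob(a_i>x)\le Cx^{-\alpha}$, the right side is at most $3\ell^{43/\alpha}$ with probability $1-O(\ell^{-2})$.

\emph{Leaving the lattice.} By (a) and (c), with negligible error $\xi_k$ is a sum of two independent terms. One is an integer variable representing $e^{ms}\hat f(s)/\cosh^mt$. The other consists of $m$ steps of a simple random walk. By~\cite{kmt}, these $Km$ steps can be replaced by standard Gaussian steps, changing all partial sums by $O(\ell)$ with probability $1-O(1/K)$. The resulting walk $W$ has a step law that represents $e^{ms_1}$ on $\mathbb R$, where
\begin{equation*}
s_1(t)=s(t)+m^{-1}\log\hat f(s(t))-\log\cosh t+t^2/2.
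\end{equation*}
Since $f$ is even, $\log\hat f(s)=O(s^2)$, so $s_1$ has the stated form.\hfill$\square$

\subsection{Coupling Two L\'evy Processes}
\label{s:levy}
Let $p$ be the probability density on $(1/4,4)$ proportional to $\exp\{-(x-1/4)^{-1}-(4-x)^{-1}\}$. The next lemma comes from differentiating the dyadic construction of~\cite{kmt} along a path of densities.

\begin{lemma}\label{l:dyad}
Let $g$ be supported in $[1/2,2]$, with $\|g\|_{C^2}\le\eta$ for a sufficiently small $\eta$. Suppose that $\int x^ag\,\ud x=0$ for $a=0,1,2$. Then random walks of $K^4$ steps with densities $p$ and $p+g$ can be coupled so that they stay within $C\eta\ell^9$ of each other, with probability at least $1-1/K$.
\end{lemma}
{\bf Proof}: Put $p_\theta=p+\theta g$ for $0\le\theta\le1$. Then $-(\log p_\theta)''\ge c$, and consequently $-(\log p_\theta^{*k})''\ge c/k$~\cite{sw}. Let $S_k$ be the walk with step density $p_\theta$, and let $G_k=\partial_\theta\log p_\theta^{*k}$. We claim that
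\begin{equation}
\|G_k(S_k)\|_{L^\ell}\le C\eta\,\ell^{15/2}k^{-1/2}.
\label{eq:score}
\end{equation}
For $k\le3$ this follows from $|g|\le C\eta p_\theta$. For larger $k$, the moment conditions give $g=\tilde g'''$, with $\tilde g$ supported in $[1/2,2]$ and $|\tilde g|\le C\eta p_\theta$. Split $k-1=k_1+k_2+k_3$ into nearly equal parts. Then
\begin{equation*}
\partial_\theta p_\theta^{*k}=k\,\tilde g*(p_\theta^{*k_1})'*(p_\theta^{*k_2})'*(p_\theta^{*k_3})'.
\end{equation*}
So $G_k(S_k)$ is $k$ times the conditional expectation, given $S_k$, of a product of four factors. One factor is $\tilde g/p_\theta$, evaluated at a single step. The others are averages of $p_\theta'/p_\theta$ over three disjoint groups of steps. The variable $p_\theta'/p_\theta$ is centred, with $L^\ell$ norm $O(\ell^2)$. By the Marcinkiewicz--Zygmund inequality, each average has norm $O(\ell^{5/2}k^{-1/2})$. The factors are independent, so~(\ref{eq:score}) follows.

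We now build the walks for all $\theta$ from one family of independent uniform variables. The end point is obtained by a quantile transform. Suppose that a dyadic block of $2k$ steps has been given the sum $S$. Its first half is then given the sum $Q(\theta,S,U)$, the $U$-quantile of the density $\mathsf f(x)\propto p_\theta^{*k}(x)p_\theta^{*k}(S-x)$.

By log-concavity, $\mathsf f$ has a monotone likelihood ratio in $S$. Hence $Q$ increases with $S$, and by symmetry so does $S-Q$. Thus $0\le\partial_SQ\le1$. The $\theta$-derivative of the walk at the midpoint is therefore a convex combination of its derivatives at the two ends, plus $\partial_\theta Q$.

The density $\mathsf f$ is log-concave with variance $O(k)$, so $\mathsf f(Q)\ge ck^{-1/2}\min(U,1-U)$. Moreover,
\begin{equation*}
\partial_\theta Q=-\frac1{\mathsf f(Q)}\int_0^U(\partial_\theta\log\mathsf f)(Q(\theta,S,u))\,\ud u,
\end{equation*}
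and the integral over $[0,1]$ vanishes. Here $\partial_\theta\log\mathsf f$ is $G_k(x)+G_k(S-x)$ minus its conditional mean. Hardy's inequality and~(\ref{eq:score}) give $\|\partial_\theta Q\|_{L^\ell}\le C\eta\ell^{15/2}$. The same argument applies to the end point.

There are $4\ell+1$ levels, each with at most $K^4=16^\ell$ blocks. So the maximum over time of the modulus of the $\theta$-derivative has $L^\ell$ norm at most $C\eta\ell^{17/2}$. Integrate over $\theta$ and apply Markov's inequality.\hfill$\square$

\begin{lemma}\label{l:levy}
Let $1\le\beta\le3/2$. Let $\cE_0$ and $\cE_1$ be admissible for the same $\cE_*$, with $\cE_1-\cE_0=O(|t|^{\beta+1}\lt^3)$. Their realisations can be coupled so that $\sup_{u\le K^3}|X_u^1-X_u^0|\le m$ with probability $1-O(\ell/K)$.
\end{lemma}
{\bf Proof}: Let $\Pi_0$ and $\Pi_1$ be the L\'evy densities, constructed with the same $x_0$. The difference $D=\Pi_1-\Pi_0$ is supported in $[1,J]$. By~(\ref{eq:g}),
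\begin{equation*}
|D^{(k)}(x)|\le Cx^{-2-\beta-k}\log^3x\qquad(2R\le x<J,\ k\le2).
\end{equation*}
We compare expansions at $t=0$ in~(\ref{eq:rem}). The first order terms show that
\begin{equation*}
\tilde\cE_1-\tilde\cE_0=\int(e^{-xt}-1+xt)D\,\ud x,
\end{equation*}
apart from a negligible drift, which we may ignore. If $\beta>1$, the second order terms give $\int x^2D\simeq0$. If $\beta=1$, then~(\ref{eq:g}) and $|P|\le Cd^2/R$ give $\int_0^{2R}x^2|D|\le C\ell^4$.

Take a smooth $\phi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\phi_j(x)=\phi(2^{-j}x)$, and choose $j_0$ with $2R\le2^{j_0}<4R$. For $j_0\le j\le4\ell$, define
\begin{equation*}
M_{j,a}=\int x^a(\phi_j-1)D\,\ud x\quad(a=0,1),\qquad M_{j,2}=\int x^2\phi_jD\,\ud x.
\end{equation*}
The preceding facts give $|M_{j,a}|\le C\ell^42^{j(a-1-\beta)}$. Rescale three fixed smooth functions supported in $[1,2]$ that are dual to $1,x,x^2$. We obtain $c_j$, supported in $[2^j,2^{j+1}]$, with moments $M_{j,a}$ and with $|c_j^{(k)}|\le C\ell^42^{-j(2+\beta+k)}$. Put
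\begin{equation*}
\Pi^{(j)}=\Pi_0+\phi_jD-c_j\ \ge\ \tfrac14c_*x^{-1-\beta}.
\end{equation*}
Let $X^{(j)}$ have exponent $\tilde\cE_0+\int(e^{-xt}-1+xt)(\Pi^{(j)}-\Pi_0)\,\ud x$. We pass from $X^0$ to $X^1$ through these processes.

\emph{Small jumps.} The processes $X^0$ and $X^{(j_0)}$ have a common part. What remains of each is a centred process with jumps at most $8R$, and the two variances are equal. We use Sakhanenko's theorem~\cite{sak}: if independent centred variables satisfy $\lambda\E|\xi|^3e^{\lambda|\xi|}\le\E\xi^2$, their partial sums $S_k$ can be coupled to Gaussian sums $S_k'$ of the same variances so that
\begin{equation*}
\E\exp\big(c\lambda\max_{k\le n}|S_k-S_k'|\big)\le1+\lambda(\mathrm{Var}\,S_n)^{1/2},
\end{equation*}
with $c$ absolute. Our unit time increments have $\E e^{|\xi|/R}\le C$ and variance at least $c$, so $\lambda=cR^{-3}$ is allowed. Couple both processes to one Gaussian walk, and use Doob's inequality between integer times. Their distance is then $O(R^3\ell)$ with probability $1-O(1/K)$.

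\emph{Intermediate jumps.} For $j>j_0$, the difference $\Pi^{(j)}-\Pi^{(j-1)}$ is supported in $[2^{j-1},2^{j+1}]$, and its moments of orders $0,1,2$ vanish. So these two densities consist of a common non-negative part plus, respectively,
\begin{equation*}
c\,2^{-j(1+\beta)}(p+g)(2^{-j}x)\qquad\mbox{and}\qquad c\,2^{-j(1+\beta)}p(2^{-j}x).
\end{equation*}
Here $g$ satisfies Lemma~\ref{l:dyad} with $\eta=C\ell^42^{-j}$. Use the same common part and the same jump times, and couple the remaining jump sizes by that lemma. The distance is at most $C2^j\eta\ell^9=O(\ell^{13})$, with probability $1-O(1/K)$.

\emph{Large jumps.} The difference $\Pi_1-\Pi^{(4\ell)}$ has zero first moment and $L^1$ norm $O(K^{-4})$. So $X^{(4\ell)}$ and $X^1$ can be made equal on $[0,K^3]$ with probability $1-O(1/K)$.

The total distance is $O(R^3\ell+\ell^{14})$, which is less than $m$.\hfill$\square$

\subsection{Completion of the Proof}
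\label{s:end}
\begin{lemma}\label{l:dual}
The walk $W$ can be coupled to $Y$ so that, with probability $1-O(K^{-1/3})$,
\begin{equation*}
Y_{(k-1)m}-m\le W_k\le Y_{(k+1)m}+m\qquad(1\le k\le K).
\end{equation*}
\end{lemma}
{\bf Proof}: If $\alpha=1$, apply Lemma~\ref{l:levy} to $s_0$ and $s_1$, and use (c). This gives $|W_k-Y_{km}|\le m$. That suffices, because $\Prob(Y_m\le0)$ is negligible.

Now let $\alpha<1$. Put $\beta=\min(3/2,1/\alpha)>1$ and $\gamma=\alpha\beta\le1$. On $\mathcal S$ we have $-s_i(t)=c_1t^\alpha(1+O(|t|^\epsilon))$ for $i=0,1$, with $c_1>0$. The variable $t^\alpha$ ranges over all arguments in $[-\pi,\pi]$. By Rouch\'e's theorem, the relation
\begin{equation*}
\cE_i(-s_i(t))=t^\gamma
\end{equation*}
therefore defines holomorphic functions $\cE_i(z)$ for small $z$ with $|\arg z|\le2\pi/3$. They satisfy
\begin{equation*}
\cE_i(z)=(z/c_1)^\beta(1+O(|z|^\epsilon)),\qquad\cE_1(z)-\cE_0(z)=O(|z|^{\beta+1}\langle z\rangle^3),
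\end{equation*}
the latter because $s_1-s_0=O(|s_0|^2\lt^3)$. Since $(z/c_1)^\beta$ is a centred stable exponent, Lemma~\ref{l:levy} applies. Let $X^0$ and $X^1$ be the coupled realisations, and put
\begin{equation*}
V_u^i=\inf\{u':X_{u'}^i<-u\}.
\end{equation*}
Each $V^i$ is a subordinator. For $q\ne0$ with $\re q\ge0$ we have $\E e^{-qV_u^i}=e^{-u\Phi_i(q)}$, where $\Phi_i(q)$ is the unique root of $\tilde\cE_i(z)=q$ in the right half plane~\cite[Ch.~VII]{bert}.

We need two estimates on $\Phi_i$. First, $\re\tilde\cE_i(\mathrm{i}y)\le-c|y|^\beta$ for real $y$, and $|\tilde\cE_i'(z)|\le C|z|^{\beta-1}$ for $\re z\ge0$. A root $z$ therefore satisfies $c|\mathrm{Im}\,z|^\beta\le C|z|^{\beta-1}\re z$ and $|q|\le C|z|^\beta$. It follows that
\begin{equation*}
\re\Phi_i(q)\ge c|q|^{1/\beta}.
\end{equation*}

Second, $\Phi_i(t^\gamma)\simeq-s_i(t)$ uniformly for $|t|\le\delta$ and $\re t\ge0$. Indeed, $-s_i(t)$ has modulus less than $1/(2R)$, and its argument stays strictly inside $(-\pi/2,\pi/2)$. For $|t|\ge K^{-n}$ the claim follows from $\tilde\cE_i\simeq\cE_i$ and Rouch\'e's theorem. For smaller $t$, both sides are $O(K^{-n\alpha})$, because $|\Phi_i(q)|\le C\Phi_i(|q|)$ and $\Phi_i$ increases on the positive axis. As $n$ is arbitrary, the claim holds.

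Let $S$ be an independent subordinator with $\E e^{-tS(u)}=e^{-ut^\gamma}$. Then $S(V^i_m)$ has transform $\exp(-m\Phi_i(t^\gamma))$, so by the two estimates its law represents $e^{ms_i}$. By (c), outside an event of negligible probability we may identify
\begin{equation*}
W_k=S(V^1_{km})\quad(k\le K),\qquad Y_{km}=S(V^0_{km})\quad(k\le K+1).
\end{equation*}
Also $\Prob(V^0_{(K+1)m}\ge K^3)\le CKm\,\Phi_0(K^{-3})=O(K^{-1/3})$. Outside this event and the exceptional event of Lemma~\ref{l:levy},
\begin{equation*}
V^0_{(k-1)m}\le V^1_{km}\le V^0_{(k+1)m}.
\end{equation*}
Applying the increasing function $S$ finishes the proof.\hfill$\square$

\medskip\noindent{\bf Proof of Proposition 1}: Perform the constructions of Lemmas~\ref{l:walk} and~\ref{l:dual} for $\ell=\ell_0,\ell_0+1,\ldots$, starting each stage at the stopping time that ends the previous one. Given the past, the new initial point has a density $v_w$, so the lemmas apply.

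From stage $\ell$, keep the path of $Y$ on $[0,Km]$. Its conditional law does not depend on the past. The concatenated paths therefore form a process $Y$ with the law~(\ref{eq:Y}). Within a stage, the lemmas and (b) also give
\begin{equation*}
|N_K-Y_{Km}|\le C\ell^{43/\alpha}
\end{equation*}
with probability $1-O(\ell^{-2})$. By the Borel--Cantelli lemma, almost surely only finitely many stages fail.

Number the grid points of all the stages consecutively, as $u_j$, with corresponding iteration times $N_j$. The $u_j$ are deterministic, and $\ell\le C\log u_j$ during stage $\ell$. Adding the errors of all earlier stages gives, almost surely,
\begin{equation}
u_{j+1}-u_j=O(\varepsilon_j),\quad L_{N_j}=u_j+O(\varepsilon_j),\quad Y_{u_{j-1}}-O(\varepsilon_j)\le N_j\le Y_{u_{j+1}}+O(\varepsilon_j),
\label{eq:grid}
\end{equation}
where $\varepsilon_j=(\log u_j)^{44/\alpha}$.

For a small $t_*>0$ we have $s_0(t_*)\le-t_*$, so $e^{-t_*(Y_u-u)}$ is a supermartingale. Hence $\Prob(\inf_u(Y_u-u)<-x)\le e^{-t_*x}$. Apply this forwards and backwards from each integer $n$. Almost surely, for all large $n$,
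\begin{equation}
Y_{n+u}-Y_n\ge u-\log^2n\quad(u\ge0),\qquad Y_n-Y_{n-u}\ge u-\log^2n\quad(0\le u\le n).
\label{eq:draw}
\end{equation}
Let $N_j\le N\le N_{j+1}$. Equations~(\ref{eq:grid}) and~(\ref{eq:draw}) give $\sigma_N=u_j+O(\varepsilon_j)$. Since $L_N$ increases with $N$, we also have $L_N=u_j+O(\varepsilon_j)$. Finally, $L_N\le CN$ implies $u_j=O(N)$. Therefore $L_N-\sigma_N=O((\log N)^{44/\alpha})$.\hfill$\square$

\section{Proofs of Propositions 2 and 3}
\label{app:B}
{\bf Proof of Proposition 2}: Choose $\epsilon$ with $4\epsilon\log\sup|\varphi'|\le1$. The event $\sup_{u\le1}Y_u\le\epsilon$ has positive probability. For $\alpha<1$ and $\kappa\le0$, this holds because a positive stable law charges every neighbourhood of zero. For $\alpha=1$, the event $\{Y_u\le0,\ \sup_{[0,u]}Y\le\epsilon\}$ has probability tending to one as $u\to0$, and we concatenate finitely many such events.

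The corresponding events for the increments on successive unit intervals are independent. So almost surely there are arbitrarily large integers $u$ at which a run of $n\ge c\log u$ of them begins. Let $M=\sup_{[0,u]}Y$. Almost surely $M\to\infty$ and $\log M=O(\log u)$.

Put $N'=\lceil M\rceil-1$ and $N''=\lceil M+\epsilon n\rceil$. Then $\sigma_{N'}\le u$ and $\sigma_{N''}\ge u+n$, whereas $L_{N''}-L_{N'}\le n/2$ for large $n$. Hence $|L_N-\sigma_N|\ge n/4\ge c\log N$ at one of these two times.\hfill$\square$

\medskip\noindent{\bf Proof of Proposition 3}: Here $\psi_n(y)=1/(n+B(y))$, with $B(y)=y/(2-y)$. For $h(y)=4/(4-y^2)$, telescoping gives
\begin{equation*}
\sum_{n\ge1}|\psi_n'|\,h\circ\psi_n=\sum_{n\ge1}\frac{B'}{(n+B)^2-1/4}=\frac{B'}{B+1/2}=h.
\end{equation*}
Moreover, $\sum_{k\ge n}\mu_k=\log\frac{2n+1}{2n-1}$. So $\mu_n\sim n^{-2}$, and $\sum_{n\le M}n\mu_n=\log(2M+1)-1+o(1)$. By~(\ref{eq:const}), $\kappa=\log2-\gamma_E$.

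Since $r=\sum_{j<\tau}\log|\varphi'|\circ\varphi^j$, we have $H=\int\rho\log|\varphi'|\,\ud x$, where
\begin{equation*}
\rho(x)=\sum_{j\ge0}(\psi_L^j)'(x)\,h(\psi_L^jx)=\frac1{x^2}\sum_{j\ge0}\frac1{(j+1/x)^2-1/4}=\frac1x+\frac1{2-x}.
\end{equation*}
Therefore
\begin{eqnarray*}
H&=&-2\int_0^{1/2}\left(\frac1x+\frac1{2-x}\right)\log(1-x)\,\ud x+\log2\,\log3\\
&=&2\Li(\tfrac12)+\frac{\pi^2}6+2\Li(-\tfrac12)-2\log2\,\log\tfrac32+\log2\,\log3.
\end{eqnarray*}
The identity $\Li(x^2)=2\Li(x)+2\Li(-x)$ gives the stated value.

For every $u>0$, the variable $\tilde Z_u=HY_u/u-\log(u/H)-\kappa$ has the law of $Z$. Fix $z$. For large $N$, the event $Z_N\le z$ is the event $L_N\ge u$, where
\begin{equation*}
u=HN/(\log N-\log\log N+\kappa+z).
\end{equation*}
For this $u$ we have $HN/u-\log(u/H)-\kappa\to z$. The limit is unchanged if $u$ or $N$ is altered by a power of $\log N$. Proposition~1 and~(\ref{eq:draw}) now give $\Prob(Z_N\le z)\to\Prob(Z\le z)$.

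In our normalisation, the law of the iterated logarithm for the completely asymmetric Cauchy process~\cite{mij} reads
\begin{equation*}
\liminf_{u\to\infty}(\tilde Z_u+\log\log\log u)=-1\qquad\mbox{almost surely}.
\end{equation*}
By~(\ref{eq:draw}), the same holds along the integers. Put $Z_N^*=HN/\sigma_N-\log(\sigma_N/H)-\kappa$. Since $Y_{\sigma_N-}\le N$, we have $Z_N^*\ge\tilde Z_{\sigma_N-}$. Conversely, let $u$ be an integer and $N=\lceil\sup_{[0,u]}Y\rceil$. Then $\sigma_N\ge u$, so~(\ref{eq:draw}) gives $Z_N^*\le\tilde Z_u+o(1)$.

Hence $\liminf(Z_N^*+\log\log\log\sigma_N)=-1$. Only times with $Z_N^*\le0$ affect this limit. At those times $HN/\sigma_N\sim\log N$, and Proposition~1 gives $Z_N=Z_N^*+o(1)$. At the other times it gives $Z_N\ge-o(1)$. This proves the last assertion.\hfill$\square$
\end{document}
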